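\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[left=2.5cm, right=2.5cm, bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title[Eigenvalue asymptotics in the Fourier symmetric Sobolev space]{Eigenvalue asymptotics for time-frequency localization in the Fourier symmetric Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the eigenvalue distribution of the operator that measures concentration on $[-R,R]$ in time and on $[-T,T]$ in frequency in the Fourier symmetric Sobolev space. The number of eigenvalues above a fixed level is an explicit area plus an explicit multiple of $\log RT$, up to a bounded error, provided that the level stays away from two thresholds. Near the thresholds we find a correction of order $\log^2RT$. In particular, Zelent's conjecture that $4RT+o(RT)$ eigenvalues exceed $1-\epsilon$ holds exactly when $\limsup\max(R/T,T/R)\le\sqrt{(1-\epsilon)/\epsilon}$.
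\end{abstract}
\maketitle

\section{Introduction}
The Fourier symmetric Sobolev space $\cH$ consists of the functions $f\in L^2(\mathbb R)$ with
$$\|f\|^2=\int_{\mathbb R}|f(x)|^2(1+x^2)dx+\int_{\mathbb R}|\hat f(\xi)|^2(1+\xi^2)d\xi<\infty,$$
where $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$. It plays a central role in the work of Kulikov, Nazarov and Sodin \cite{KNS} on Fourier uniqueness. Zelent \cite{Z} introduced the compact positive operator $T_{I,J}$ on $\cH$ given by
$$\ip{T_{I,J}f}{f}=\int_I|f(x)|^2(1+x^2)dx+\int_J|\hat f(\xi)|^2(1+\xi^2)d\xi .$$
Throughout, $I=[-R,R]$ and $J=[-T,T]$ with $R,T\ge1$, and $N(\lambda)$ is the number of eigenvalues of $T_{I,J}$ larger than $\lambda$.

The model for this problem is concentration on $I$ of $L^2$ functions with spectrum in $J$. Its eigenvalues $\mu_0>\mu_1>\dots$ satisfy
\begin{equation}\label{LW}
\#\{n:\mu_n>\mu\}=4RT+\frac1{\pi^2}\log\frac{1-\mu}{\mu}\,\log RT+o(\log RT),
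\end{equation}
as found by Slepian \cite{Sl} and proved by Landau and Widom \cite{LW}. See \cite{Az,KRD,KL} for uniform estimates and \cite{So} for pseudodifferential operators with discontinuous symbols.

Much less is known in $\cH$. The main theorem of \cite{Z} states that
$$N(1-\epsilon)\ge4RT-O(\log R)-O(T),\qquad N(\epsilon)\le(2\pi+o(1))(R^2+T^2).$$
It is conjectured there that $N(1-\epsilon)\le 4RT+o(RT)$, and the description of the whole distribution is left open. We are not aware of later progress. To give that description, let $V(\lambda)$ be the area of the set
$$\left\{(x,\xi)\in\mathbb R^2:\ \frac{\one_I(x)(1+x^2)+\one_J(\xi)(1+\xi^2)}{2+x^2+\xi^2}>\lambda\right\}.$$

\begin{theorem}\label{weyl}
There is an absolute constant $C$ such that for all $R,T\ge1$ and $0<\lambda<1$,
$$|N(\lambda)-V(\lambda)|\le C\log(2RT)\log\frac{2RT}{\lambda(1-\lambda)}.$$
\end{theorem}

Put $\kappa=\sqrt{(1-\lambda)/\lambda}$. The set above contains $I\times J$, and its part in $I\times J^c$ has area $4\int_0^R\big((\kappa^2(1+x^2)-1)_+^{1/2}-T\big)_+dx$. Hence, for fixed $\lambda$,
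$$V(\lambda)=4RT+\frac2\kappa\left((\kappa R-T)_+^2+(\kappa T-R)_+^2\right)+O\big(1+|\log (R/T)|\big).$$
This settles the conjecture: as $R,T\to\infty$,
$$N(1-\epsilon)=4RT+o(RT)\quad\text{if and only if}\quad\limsup\max\left(\frac RT,\frac TR\right)\le\sqrt{\frac{1-\epsilon}{\epsilon}}.$$

Our main result identifies the second term. Define
$$a=\frac{1+R^2}{2+R^2+T^2},\qquad b=1-a,\qquad
\Theta(\lambda)=\frac{\sgn(\lambda-a)+\sgn(\lambda-b)}{2\pi^2}\log\frac{\lambda(1-\lambda)}{|\lambda-a||\lambda-b|}.$$

\begin{theorem}\label{main}
Fix $0<\lambda<1$ and $\delta>0$. Uniformly for all $R,T\ge1$ with $|\lambda-a|\ge\delta$ and $|\lambda-b|\ge\delta$,
$$N(\lambda)=V(\lambda)+\Theta(\lambda)\log RT+O(1).$$
\end{theorem}

The next theorem describes the passage through the thresholds $a$ and $b$.

\begin{theorem}\label{thresh}
Fix $0<\lambda<1$. As $RT\to\infty$, with no restriction on $R/T$,
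$$N(\lambda)=V(\lambda)+2\int_{1/\sqrt{RT}}^{(1-\lambda)/2}\Theta(\lambda+h)\frac{dh}h+o(\log^2RT).$$
\end{theorem}

For example, if $R=T$, then
$$N(\lambda)=\begin{cases}
4R^2+\frac2{\pi^2}\log\frac{\lambda(1-\lambda)}{(\lambda-1/2)^2}\log R+O(1),&\lambda>\frac12,\\[4pt]
4R^2+\left(\frac2{\pi^2}+o(1)\right)\log^2R,&\lambda=\frac12,\\[4pt]
4R^2\Big(\frac1{\sqrt{\lambda(1-\lambda)}}-1\Big)-\frac2{\pi^2}\log\frac{\lambda(1-\lambda)}{(\lambda-1/2)^2}\log R+O(1),&\lambda<\frac12.
\end{cases}$$
Thus the order $\log^2RT$ in Theorem \ref{weyl} cannot be lowered. We do not claim that the error in Theorem \ref{thresh} is optimal. In particular, at $\lambda=\min(a,b)<\frac12$ it gives only $N-V=o(\log^2RT)$.

We also treat the one-sided operator $T_I=T_{I,\emptyset}$.

\begin{theorem}\label{oneside}
For $0<\lambda<1$, the number of eigenvalues of $T_I$ larger than $\lambda$ is
$$2\int_{-R}^R\big(\kappa^2(1+x^2)-1\big)_+^{1/2}dx+O(1),$$
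with an absolute constant. For fixed $\lambda$ this is $(2\kappa+o(1))R^2$.
\end{theorem}

These results contradict two statements in \cite{Z}. Theorem 3 there asserts that the eigenvalues of $T_I$ cluster at $\frac12$. In the computation of the third moment on which it rests, the symmetry factor $2^3$ should be $2\cdot3!$, for two half-lines and six orderings. The moment then becomes $3\pi R^2/8$, in agreement with Theorem \ref{oneside}. The upper bound for $N(\epsilon)$ quoted above was deduced from the clustering, and it fails for small $\epsilon$: for $R=T$ we have $N(1/17)=(13+o(1))R^2$, and $13>4\pi$.

The proofs start from the observation that, up to bounded rank, $T_{I,J}=AP+(1-A)Q$, where $P$ and $Q$ are projections that commute with $A$ up to bounded rank. This is set up in Section 2. Section 3 contains the proof of Theorem \ref{oneside}, and Section 4 relates $P$ and $Q$ to the Paley--Wiener problem. Theorems \ref{weyl}, \ref{main} and \ref{thresh} are proved in Sections 5, 6 and 7.

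\section{The time and frequency projections of $\cH$}
Norms and inner products are those of $\cH$, unless they carry the subscript $2$ for $L^2(\mathbb R)$. With $D=\frac1{2\pi i}\frac d{dx}$ we have $\|f\|^2=2\|f\|_2^2+\|xf\|_2^2+\|Df\|_2^2$. The dimension of the positive spectral subspace of a self-adjoint operator $H$ is denoted by $n_+(H)$. We write $K\equiv L$ if the rank of $K-L$ is bounded independently of $R$ and $T$. A statement holds for \emph{most} $f$ if it holds on a closed subspace whose codimension is bounded in the same sense.

Define $A$ on $\cH$ by $\ip{Af}f=\int|f|^2(1+x^2)dx$. Then $0\le A\le1$ and
\begin{equation}\label{Aa}
\ip{(A-a)f}g=b\int(x^2-R^2)f\bar g\,dx-a\int(\xi^2-T^2)\hat f\,\overline{\hat g}\,d\xi .
\end{equation}
Let $P$ and $Q$ be the orthogonal projections of $\cH$ onto
$$X=\{f\in\cH:\operatorname{supp}f\subset I\},\qquad Y=\{f\in\cH:\operatorname{supp}\hat f\subset J\},$$
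and put $P^\perp=1-P$, $Q^\perp=1-Q$, $S=(P-Q)^2$ and $Z=i(PQ-QP)$. Bold letters denote the corresponding operators on $L^2$, so that $\bP=\one_I(x)$ and $\bQ=\one_J(D)$. The Fourier transform is unitary on $\cH$ and exchanges the roles of $(A,P,R,a)$ and $(1-A,Q,T,b)$. We refer to this as \emph{symmetry}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] If $\Gamma:\cH\to L^2$ is one of the maps $1,x,D$, then $\Gamma P\equiv\bP\Gamma$ and $\Gamma Q\equiv\bQ\Gamma$.
\item[(ii)] We have $AP\equiv PA$, $AQ\equiv QA$, $T_I\equiv PAP$ and $T_{I,J}\equiv AP+(1-A)Q$.
\item[(iii)] Up to operators of bounded rank,
$$P^\perp AP^\perp\ge aP^\perp QP^\perp,\qquad Q^\perp(1-A)Q^\perp\ge bQ^\perp PQ^\perp.$$
\end{enumerate}
\end{lemma}
\begin{proof}
If $f(\pm R)=0$, then $\one_If\in X$ and $\one_{I^c}f\perp X$, because the inner product is local. Hence $Pf=\one_If$ and $DPf=\one_IDf$. If also $g(\pm R)=0$, then $\ip{APf}g=\ip{T_If}g=\ip{Af}{Pg}$. Together with symmetry, this gives (i) and (ii). Most $f\in X^\perp$ vanish on $I$ and satisfy $Qf=\bQ f$, and then
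$$\ip{(1-A)f}f\le(1+T^2)\|f\|_2^2+\|Q^\perp f\|^2\le\tfrac ba\ip{Af}f+\|Q^\perp f\|^2 .$$
This says that $a\|Qf\|^2\le\ip{Af}f$. The second inequality in (iii) follows by symmetry.
\end{proof}

Karnik, Romberg and Davenport \cite{KRD} proved that for $0<\epsilon<\frac12$,
\begin{equation}\label{KRD}
\#\{n:\epsilon<\mu_n<1-\epsilon\}\le\frac2{\pi^2}\log(200RT+25)\log\frac5{\epsilon(1-\epsilon)}+7 .
\end{equation}
The nonzero singular values of $\mathbf Z$ are the numbers $\sqrt{\mu_n(1-\mu_n)}$, each taken twice. Since $\Gamma Z\equiv\mathbf Z\Gamma$ for $\Gamma=1,x,D$, the operator $Z$ is compact, and for $0<\eta<\frac12$,
\begin{equation}\label{Zsv}
Z\text{ has }O\big(\log(2RT)\log(1/\eta)\big)\text{ singular values larger than }\eta .
\end{equation}

We recall the structure of a pair of projections \cite{Ha}. The operator $S$ commutes with $P$ and $Q$, and $Z^2=S(1-S)$, $PZ=ZP^\perp$, $QZ=ZQ^\perp$. As $Z$ is compact, $\cH$ is the orthogonal sum of $\ker Z$ and of two-dimensional \emph{blocks}, on each of which
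$$P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Q=\begin{pmatrix}1-s&\sqrt{s(1-s)}\\ \sqrt{s(1-s)}&s\end{pmatrix},\qquad S=s\in(0,1).$$
Given $\gamma\in(0,1)$, put
$$Q'=P+\one_{(\gamma,1]}(S)(1-2P).$$
This projection commutes with $P$. It equals $Q$ on $\ker Z$, $P$ on the blocks with $s\le\gamma$, and $P^\perp$ on the other blocks. If $\gamma$ stays in a compact subset of $(0,1)$, then on each block
\begin{equation}\label{QQ}
\|Q-Q'\|\lesssim\sqrt{s(1-s)} .
\end{equation}
For $i,j\in\{0,1\}$ let $\cH_{ij}$ be the subspace where $P=i$ and $Q'=j$. Let $A'$ be the direct sum of the compressions of $A$ to these four spaces. We put $d=\dim\cH_{11}$, and we write $\nu_{ij}(t>\tau)$ for the dimension of the spectral subspace of $A'|_{\cH_{ij}}$ belonging to $(\tau,\infty)$, and similarly for other sets.

\section{Eigenvalue count for one-sided concentration}
Let $t(x,\xi)=(1+x^2)/(2+x^2+\xi^2)$. Denote by $u(\tau)$ and $v(\tau)$ the areas of $\{x\in I,\ t>\tau\}$ and $\{\xi\in J,\ t<\tau\}$. Thus
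\begin{equation}\label{u}
u(\tau)=2\int_I\Big(\frac{1-\tau}\tau(1+x^2)-1\Big)_+^{1/2}dx .
\end{equation}

\begin{lemma}\label{sturm}
For $0<\tau<1$ we have, with absolute constants,
$$n_+\big(P(A-\tau)P-P^\perp\big)=u(\tau)+O(1),\qquad n_+\big(Q(\tau-A)Q-Q^\perp\big)=v(\tau)+O(1).$$
The kernels of both operators have dimension at most one.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat the first operator. On $X=H^1_0(I)$ the form of $A-\tau$ is a positive multiple of $\int(q|f|^2-|f'|^2)$, where $q=4\pi^2(\frac{1-\tau}\tau(1+x^2)-1)$. This gives the claim about the kernel. By Sturm's oscillation theorem, $n_+$ equals, up to $O(1)$, the number of zeros in $I$ of a nontrivial real solution of $f''+qf=0$. It suffices to count the zeros in $[0,R]$.

Let $x_0$ be the least $x\ge0$ with $q(x)\ge0$. There is at most one zero in $[0,x_0]$. For $x>x_0$ we have $0\le q'\le2q/(x-x_0)$ and $0\le q''\le2q/(x-x_0)^2$. The first bound shows that $\zeta=\int_{x_0}^x\sqrt q$ satisfies
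$$\tfrac12(x-x_0)\sqrt q\le\zeta\le(x-x_0)\sqrt q .$$
By Sturm comparison, there is at most one zero with $\zeta\le1$. As a function of $\zeta$, $W=q^{1/4}f$ solves
$$W''+(1+\psi)W=0,\qquad\psi=\frac{5q'^2-4qq''}{16q^3},\qquad|\psi|\le\frac2{\zeta^2}.$$
Its Pr\"ufer angle therefore has derivative $1+O(\zeta^{-2})$. Hence the number of zeros in $I$ is $\frac1\pi\int_I\sqrt{q_+}+O(1)=u(\tau)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneside}]
Since $T_I\equiv PAP$, this is Lemma \ref{sturm} with $\tau=\lambda$.
\end{proof}

\section{Eigenvalue count for the Paley--Wiener space}
We need \eqref{LW} with a bounded error. This is implicit in Slepian's formal asymptotics \cite{Sl}. For completeness we give a proof, which follows his use of the differential equation.

\begin{lemma}\label{slepian}
The error in \eqref{LW} is $O(1)$, uniformly for $\mu$ in compact subsets of $(0,1)$.
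\end{lemma}
\begin{proof}
Put $c=2\pi RT$. By \cite{SP}, there are numbers $\chi_0<\chi_1<\dots$ such that
$$((1-x^2)\psi')'+(\chi-c^2x^2)\psi=0$$
has, for $\chi=\chi_n$, a real entire solution $\psi_n$ of parity $(-1)^n$ with exactly $n$ zeros in $(-1,1)$. Moreover, $\int_{-1}^1e^{icxy}\psi_n(y)dy=\alpha_n\psi_n(x)$ and $\mu_n=c|\alpha_n|^2/2\pi$.

Let $\chi=c^2+4cs$ with $s$ bounded, and let $\psi$ be the solution that is analytic at $1$ with $\psi(1)=1$. Use the variable $y=c(x-1)$, and put $\rho=y(1+y/2c)=c(x^2-1)/2$ and $U=|\rho|^{1/2}\psi$. Then
$$(\rho\psi')'+(\rho-2s)\psi=0,\qquad U''+q_cU=0,\qquad q_c=1-\frac{2s}\rho+\frac1{4\rho^2}.$$
Fix a large $K$. On $|y|\le2K$ the function $\psi$ depends analytically on $1/c$, so it differs by $O(1/c)$ from its limit $\psi_\infty=e^{-iy}{}_1F_1(\frac12-is;1;2iy)$. In particular, it has $O(1)$ zeros with $|y|\le K$. By interlacing with $\psi(-x)$, the same holds near $x=-1$. On $[-2c+K,-K]$ the variation of $\log q_c$ is bounded, so the Pr\"ufer substitution gives
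$$\frac1\pi\int_{-2c+K}^{-K}\sqrt{q_c}\,dy+O(1)=\frac2\pi(c+s\log c)+O(1)$$
zeros there. By Sturm comparison,
\begin{equation}\label{chi}
\#\{n:\chi_n<c^2+4cs\}=\tfrac2\pi(c+s\log c)+O(1).
\end{equation}

Next we find the amplitude $m_c=\lim_{y\to\infty}(U^2+U'^2)$. The asymptotics of ${}_1F_1$ (see \cite{Ol}) give $m_\infty=2e^{\pi s}|\Gamma(\frac12+is)|^{-2}=(1+e^{2\pi s})/\pi$. On $[K,\sqrt c]$ we have $q_c-q_\infty=O(1/c)$, and the limit equation has bounded solutions. So $U$ and $U'$ stay within $O(c^{-1/2})$ of their limits there. On $[\sqrt c,\infty)$ both $q_c$ and $q_\infty$ have variation $O(c^{-1/2})$, so for either equation $qU^2+U'^2$ changes by $O(c^{-1/2})$. Hence $m_c=m_\infty+O(c^{-1/2})$.

If $\chi=\chi_n$, integration by parts gives $icx\,\alpha_n\psi(x)=e^{icx}-(-1)^ne^{-icx}+O(1/x)$. Thus $m_c=2/(c|\alpha_n|^2)=1/(\pi\mu_n)$, and
$$1/\mu_n=1+e^{2\pi s}+O(c^{-1/2}).$$
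Since $\mu_n$ decreases, the lemma follows from \eqref{chi} with $s=\frac1{2\pi}\log\frac{1-\mu}\mu+O(c^{-1/2})$.
\end{proof}

To transfer this to $\cH$, we use $\Gamma_0=x+iD$. It satisfies $\Gamma_0S\equiv\bS\Gamma_0$ and
\begin{equation}\label{ann}
\ip fg=\ip{\Gamma_0f}{\Gamma_0g}_2+\left(2+\tfrac1{2\pi}\right)\ip fg_2 .
\end{equation}
The embedding $\cH\subset L^2$ is compact. So for each fixed small $\epsilon>0$, most $f$ satisfy
\begin{equation}\label{emb}
\|f\|_2\le\epsilon\|f\|\le2\epsilon\|\Gamma_0f\|_2 .
\end{equation}

\begin{lemma}\label{dlem}
If $R\asymp T\to\infty$ and $\gamma$ stays in a compact subset of $(0,1)$, then
$$d=4RT+\frac1{\pi^2}\log\frac\gamma{1-\gamma}\log RT+O(1),$$
and only $O(1)$ blocks have $s=\gamma$.
\end{lemma}
\begin{proof}
The number $d$ counts the eigenvalues of $S|_Y=QP^\perp|_Y$ in $[0,\gamma]$. On the Fourier side $\Gamma_0$ is $i(\xi+\frac1{2\pi}\frac d{d\xi})$, so it maps $Y$ bijectively onto a subspace of codimension one in $\bQ L^2$. On $\bQ L^2$, the operator $\bS$ has the eigenvalues $1-\mu_n$. Put $g=\Gamma_0f$. For most $f\in Y$ we have $\|Sf\|_2\le\|\one_{I^c}f\|_2\le\|f\|/R$. Applying \eqref{emb} to $f$ and to $(S-\gamma)f$, we get
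$$\gamma\|f\|_2\le\|(S-\gamma)f\|_2+\|f\|/R\le2\epsilon\|(\bS-\gamma)g\|_2+2\|g\|_2/R .$$
For a small fixed $\epsilon$, \eqref{ann} now gives
$$\big|\ip{(S-\gamma)f}f-\ip{(\bS-\gamma)g}g_2\big|\le\tfrac12\ip{|\bS-\gamma|g}g_2+O(R^{-2})\|g\|_2^2 .$$
By the min-max theorem, the numbers of eigenvalues of $S|_Y$ in $[0,\gamma)$ and in $[0,\gamma]$ both lie, up to $O(1)$, between the two numbers $\#\{n:\mu_n>1-\gamma\pm CR^{-2}\}$. Now apply Lemma \ref{slepian}.
\end{proof}

\section{Proof of Theorem \ref{weyl}}\label{secweyl}
Replacing $A,Q$ by $A',Q'$ in Lemmas \ref{basic} and \ref{sturm} suggests the relations
\begin{gather}
N(\lambda)=d+\nu_{10}(t>\lambda)+\nu_{01}(t<1-\lambda)+O(r),\label{M1}\\
u(\tau)+v(\tau)=d+\nu_{10}(t>\tau)+\nu_{01}(t<\tau)+O(r),\label{M2}\\
\nu_{10}(t>\tau)=O(r)\ \text{ if }\tau\ge a,\qquad\nu_{01}(t<\tau)=O(r)\ \text{ if }\tau\le a.\label{M3}
\end{gather}
The same relations hold exactly if $N$ and $d$ are replaced by $V$ and $4RT$, and $\nu_{10}$, $\nu_{01}$ by area on $I\times J^c$, $I^c\times J$. Suppose that \eqref{M1}--\eqref{M3} hold for $\tau=\lambda$ and $\tau=1-\lambda$. Eliminating $\nu_{10}$ and $\nu_{01}$, we then obtain
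\begin{equation}\label{M4}
N(\lambda)-V(\lambda)=(1-\one_{\lambda<a}-\one_{\lambda<b})(d-4RT)+O(r).
\end{equation}
If they also hold for $\tau=a$, then $d=u(a)+v(a)+O(r)=4RT+O(r)$, and so $N(\lambda)=V(\lambda)+O(r)$.

\begin{proof}[Proof of Theorem \ref{weyl}]
Take $\gamma=\frac12$, $\eta=(\lambda(1-\lambda)/2RT)^m$ with a large absolute constant $m$, and $r=\log(2RT)\log(1/\eta)$. We verify \eqref{M1}--\eqref{M3} for $\tau\in\{\lambda,1-\lambda,a\}$. By \eqref{u},
\begin{equation}\label{hold}
|u(\tau)-u(\tau')|\le6R^2\sqrt{|\tau-\tau'|/(\tau\tau')},
\end{equation}
and a symmetric bound holds for $v$. Thus $u$ and $v$ vary by $O(1)$ within distance $O(\eta)$ of these three points.

Write $K\approx L$ if $K-L$ is the sum of an operator of rank $O(r)$ and one of norm $O(\eta)$. By \eqref{Zsv} and \eqref{QQ}, $Q\approx Q'$. Hence $AQ'\approx Q'A$, and so $A\approx A'$. Lemma \ref{sturm} and the min-max theorem give, for $\tau'=\tau+O(\eta)$,
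$$(\nu_{11}+\nu_{10})(t>\tau')=u(\tau)+O(r),\qquad(\nu_{11}+\nu_{01})(t<\tau')=v(\tau)+O(r).$$
In particular, $\nu_{11}$, $\nu_{10}$ and $\nu_{01}$ give mass $O(r)$ to the $O(\eta)$-neighbourhood of $\tau$, so shifts of size $O(\eta)$ are harmless. Adding the two formulas gives \eqref{M2}. Relation \eqref{M1} follows from $T_{I,J}\approx A'P+(1-A')Q'$. Finally, Lemma \ref{basic}(iii) shows that, up to $\approx$, we have $A'\ge a$ on $\cH_{01}$ and $A'\le a$ on $\cH_{10}$. This gives \eqref{M3}.
\end{proof}

\section{Proof of Theorem \ref{main}}
We now prove \eqref{M1}--\eqref{M3} with $r=1$. The letter $B$, possibly with an index, denotes an operator whose norm is bounded independently of $R,T$. It may change at each occurrence. If $\|Kf\|\lesssim\|Lf\|$ for most $f$, then $K\equiv BL$, as one sees by defining $B(Lf)=Kf$. Likewise, if $|\ip{Kf}g|\lesssim\|Lf\|\|Lg\|$ for most $f,g$, then $K\equiv L^*BL$.

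\begin{lemma}\label{move}
If $L\equiv L^*$ and $KL\equiv LK$, then the conditions $K\equiv BL^2$, $K\equiv LBL$ and $K\equiv L^2B$ are equivalent.
\end{lemma}
\begin{proof}
We may assume that $L=L^*$. Let $\Pi$ be the projection onto the closure of its range. If $K\equiv BL^2$, then $[L,B]L^2\equiv0$, and so $[L,B\Pi]=[L,B]\Pi\equiv0$ by density. Thus $B$ may be chosen to commute with $L$ up to bounded rank. In the other two cases use $\Pi B\Pi$ and $\Pi B$.
\end{proof}

The next two lemmas say that $P$ and $Q$ fail to commute only where $A=a$.

\begin{lemma}\label{junc}
Fix $\tau\in(0,1)$, $\delta>0$ and an even $k\ge2$. If $|\tau-a|\ge\delta$, then $Z\equiv B(A-\tau)^k$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $a\ge\tau+\delta$, so that $T\lesssim R$. Since $Z=i(QP^\perp-P^\perp Q)$, Lemma \ref{move} reduces the claim to $P^\perp Q\equiv B(A-\tau)^k$. For most $f_0\in Y$, the functions $f_j=(A-\tau)^jf_0$, $j\le k$, lie in $Y$, and $f_0(\pm R)=0$. It is enough to show that $\|P^\perp f_0\|\lesssim\|f_k\|$ for such $f_0$.

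Fix $j<k$ and put $g=(1-\tau)f_j-f_{j+1}$. The definition of $A$ gives
\begin{gather}
(1+x^2)g=(1+D^2)(\tau f_j+f_{j+1}),\label{e1}\\
\big((1-\tau)(1+x^2)-\tau(1+D^2)\big)g=(1+D^2)f_{j+1}.\label{e2}
\end{gather}
By \eqref{e1}, $x^2g\in L^2$, and $g$ is band-limited. Pairing \eqref{e2} with $xg'+g/2$ and integrating by parts, we get the virial identity
$$(1-\tau)\|xg\|_2^2+\tau\|Dg\|_2^2=-\operatorname{Re}\ip{(1+D^2)f_{j+1}}{xg'+g/2}_2\lesssim T^2\|f_{j+1}\|\|g\| .$$
The left side is $\gtrsim\|g\|^2$ by Heisenberg's inequality. Hence $\|f_j\|\lesssim T^2\|f_{j+1}\|$, and
\begin{equation}\label{crude}
\|f_0\|\lesssim T^{2k}\|f_k\| .
\end{equation}
This suffices if $T$ is bounded, so let $T$ be large.

Fix $\theta<1$ with $\tau b\le\theta^4(1-\tau)a$. Put $\rho=\sqrt{1+x^2}$ and $\omega=(1+\operatorname{dist}(x,I^c))^{-2k-2}$. We have $|\omega(x)/\omega(y)-1|\le(1+|x-y|)^{2k+2}-1$. So for fixed $m\in C_c^\infty$, Young's inequality shows that $\omega\,m(D/T)\,\omega^{-1}$ has norm at most $\|m\|_\infty+O(1/T)$ on $L^2$. Taking for $m$ suitable extensions of $\xi$ and $\xi^2$ from $[-1,1]$, we find for $f\in Y$ that
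$$\|\omega Df\|_2\lesssim T\|\omega f\|_2,\qquad\|\omega(1+D^2)f\|_2\le\theta^{-1}(1+T^2)\|\omega f\|_2 .$$
Now $\rho\ge\theta\sqrt{1+R^2}$ for $|x|\ge\theta R$, while $\omega\lesssim R^{-2k-2}$ elsewhere. Therefore
$$\|\omega Df\|_2\lesssim\|\omega\rho f\|_2+R^{-2k}\|f\|,\qquad
\|\omega\rho^{-1}(1+D^2)f\|_2\le\frac b{\theta^3a}\|\omega\rho f\|_2+O(R^{-2k})\|f\| .$$
Multiplying \eqref{e1} by $\omega/\rho$ and using the second bound, we obtain
$$(1-\tau)(1-\theta)\|\omega\rho f_j\|_2\lesssim\|\omega\rho f_{j+1}\|_2+R^{-2k}\|f_0\| .$$
Since $\omega=1$ on $I^c$, iteration and \eqref{crude} give
$$\|P^\perp f_0\|\lesssim\|\omega\rho f_0\|_2+\|\omega Df_0\|_2\lesssim\|f_k\|+R^{-2k}\|f_0\|\lesssim\|f_k\|,$$
as required.
\end{proof}

\begin{lemma}\label{corner}
If $\gamma$ stays in a compact subset of $(0,1)$, then $A-a\equiv B(S-\gamma)^2$.
\end{lemma}
\begin{proof}
Put $[f]^2=\int|x^2-R^2||f|^2dx$. By Plancherel's theorem, $\int(x^2-R^2)f\bar g=0$ whenever $f,g\in\cH$ have spectra in $J$ and in the closure of $J^c$. For most $f\in Y$ we have $(S-\gamma)f=\bQ(\one_{I^c}-\gamma)f$, and hence
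$$\int(x^2-R^2)f\,\overline{(S-\gamma)f}=\int(x^2-R^2)(\one_{I^c}-\gamma)|f|^2\ge\min(\gamma,1-\gamma)[f]^2 .$$
So $[f]\lesssim[(S-\gamma)f]$. The same holds for most $f\in Y^\perp$, where $(S-\gamma)f=\bQ^\perp(\one_I-\gamma)f$ and we use $R^2-x^2$. Splitting $f=Qf+Q^\perp f$, we get for most $f\in\cH$
$$[f]\lesssim\|(S-\gamma)f\|+R\|(S-\gamma)f\|_2 .$$
We apply this to $Zf$. Since $Z=i(QP^\perp-P^\perp Q)$, most $g$ satisfy $\|Zg\|_2\le2\|g\|/R$. Thus $[Zf]\lesssim\|(S-\gamma)f\|$ for most $f$. By symmetry, the same bound holds for the weight $|\xi^2-T^2|$ on the Fourier side. Now \eqref{Aa} gives $Z(A-a)Z\equiv(S-\gamma)B(S-\gamma)$, so $(A-a)S(1-S)\equiv B(S-\gamma)^2$ by Lemma \ref{move}. Finally, we use a B\'ezout identity $1=s(1-s)p_1(s)+p_2(s)(s-\gamma)^2$ with bounded coefficients.
\end{proof}

It is enough to bound the error in Theorem \ref{main} along a subsequence of any given sequence of pairs $(R,T)$. We may assume that $a$ converges and, by Theorem \ref{weyl}, that $RT\to\infty$. From now on, operators are sequences, and finitely many terms may be discarded. Call a bounded sequence $K$ \emph{small} if for every $\epsilon>0$ there is $K'\equiv K$ with $\limsup\|K'\|\le\epsilon$. The small sequences form a closed ideal in the $C^*$-algebra of bounded sequences. Such ideals are a standard tool in numerical analysis, see \cite{HRS}.

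In the quotient algebra, $A$ and $S$ commute. By Lemma \ref{corner}, every point $(t,s)$ of their joint spectrum with $0<s<1$ has $t=\lim a$. Hence $(A-a)^2S(1-S)$ is small, and therefore
\begin{equation}\label{small}
Z(A-a)\text{ is small.}
\end{equation}

\begin{lemma}\label{stab}
Let $H$ and $K$ be bounded self-adjoint sequences, with $K$ small and $K\equiv HBH$. Then the positive spectral subspaces of $H$ and $H+K$ have the same dimension up to $O(1)$, and so do the nonnegative ones.
\end{lemma}
\begin{proof}
We may take $B=B^*$. The function $\varphi(t)=\sgn(t)|t|^{1/2}$ is a locally uniform limit of polynomials vanishing at $0$, so $W=\varphi(H)B\varphi(H)$ is small. Also $K\equiv|H|^{1/2}W|H|^{1/2}$. After a change of bounded rank, $H+K$ therefore lies between $H-\frac12|H|$ and $H+\frac12|H|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $ab-\lambda(1-\lambda)=(\lambda-a)(\lambda-b)$. If $\lambda$ lies between $a$ and $b$, put $\gamma=\frac12$. Otherwise put $\gamma=\lambda(1-\lambda)/ab$; then $R\asymp T$ and $\gamma$ stays in a compact subset of $(0,1)$. In the first case $abS-\lambda(1-\lambda)\le-\delta^2$, so in both cases
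\begin{equation}\label{gam}
S-\gamma=B\big(abS-\lambda(1-\lambda)\big).
\end{equation}
Put $p(t)=(t-\lambda)(t-1+\lambda)$ and $L=p(A)(S-\gamma)$, so that $L\equiv L^*$. Call $K$ \emph{negligible} if it is small and $K\equiv LBL$.

\emph{Step 1: negligible operators.} Lemma \ref{junc} gives $Z\equiv Bp(A)^2$, directly if $\lambda=\frac12$ and by a B\'ezout identity otherwise. With Lemma \ref{corner},
$$Z(A-a)\equiv B(A-a)p(A)^2\equiv B_0L^2 .$$
By \eqref{small} and Lemma \ref{move}, $Z(A-a)$ is negligible. Also $B_0L^2B_0^*$ is small, and hence so is $B_0L$.

Let $\mathfrak M$ consist of the sequences $\pi(P,Q)+ZBZ$, where $\pi$ is a noncommutative polynomial with bounded degree and coefficients, and $B$ commutes with $S$. Let $\mathfrak Z$ consist of those of the form $Z\pi(P,Q)+ZBZ$. Then $\mathfrak M$ is a $*$-algebra and $\mathfrak Z$ is a $*$-ideal in it. An operator which vanishes on $\ker Z$, preserves each block and has norm $O(s(1-s))$ there belongs to $\mathfrak Z$. In particular,
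$$Q-Q'=(2P-1)(PQ-QP)-\big(\one_{(\gamma,1]}(S)-S\big)(1-2P)\in\mathfrak Z .$$

Let $B_1$ commute with $S$. As $Z(S-\gamma)\equiv BL$, we have $LZB_1Z=p(A)ZB_1Z(S-\gamma)\equiv BL$. So negligible sequences remain negligible when multiplied on either side by elements of $\mathfrak M$. By Lemmas \ref{move} and \ref{corner}, $A-a\equiv(S-\gamma)B_2(S-\gamma)$, and thus
$$(A-a)ZB_1Z\equiv(S-\gamma)ZB_2B_1Z(S-\gamma)\equiv LBL .$$
This sequence is small by \eqref{small}. Hence all elements of $(A-a)\mathfrak Z$ and of $\mathfrak Z(A-a)$ are negligible. It follows that $AM-MA$ is negligible for every $M\in\mathfrak M$. The projections onto the spaces $\cH_{ij}$ lie in $\mathfrak M$, so $A-A'$ is negligible as well.

\emph{Step 2: division.} Let $H$ be one of the operators
$$T_{I,J}-\lambda,\qquad P(A-\tau)P-P^\perp,\qquad Q(\tau-A)Q-Q^\perp,\qquad\tau\in\{\lambda,1-\lambda\}.$$
We claim that $L\equiv BH$. For the last two this is clear, since $A-\tau\equiv BH$. For the first, Lemma \ref{basic}(ii) gives
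$$\Delta:=A(1-A)S-\lambda(1-\lambda)\equiv(1-\lambda-T_{I,J})H .$$
We multiply the identities
$$abS-\lambda(1-\lambda)=\Delta+(A-a)(A-b)S,\qquad p(A)=-\Delta-A(1-A)(1-S)$$
and use \eqref{gam}. This yields $L\equiv B\Delta+B_3Z(A-a)\equiv BH+(B_3B_0L)L$. Since $B_3B_0L$ is small, $1-B_3B_0L$ has a bounded inverse up to bounded rank, and the claim follows. Consequently, Lemma \ref{stab} applies to every negligible self-adjoint perturbation of $H$.

\emph{Step 3: a congruence.} We have $H\equiv H_0+(A-a)H_1$, where $H_0,H_1$ are real linear combinations of $1,P,Q$. Let $H_0',H_1'$ be the same combinations of $1,P,Q'$, and put $H'=H_0'+(A'-a)H_1'$. By the hypothesis on $\lambda$, the spectrum of $H_0'$ stays away from $0$, so $H_0'^{-1}\in\mathfrak M$.

We compare the signatures of $H_0$ and $H_0'$ on a block. For the last two operators they clearly agree. For the first, $H_0=aP+bQ-\lambda$ has trace $1-2\lambda$ and determinant $ab\,s-\lambda(1-\lambda)$. The same holds for $H_0'$, with $s$ replaced by $0$ if $s\le\gamma$ and by $1$ if $s>\gamma$. So the signatures agree unless $ab\,s=\lambda(1-\lambda)$. By Lemma \ref{dlem}, there are $O(1)$ such exceptional blocks.

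Put $W=H_0'^{-1}(H_0-H_0')\in\mathfrak Z$. Let $M$ be the identity on $\ker Z$ and on the exceptional blocks. On the other blocks with $\|W\|\le\frac12$, let $M=(1+W)^{1/2}$, defined by the binomial series. There $M^*H_0'M=H_0$, because $W^*H_0'=H_0'W$. On the finitely many remaining blocks, let $M=|H_0'|^{-1/2}U|H_0|^{1/2}$, with $U$ unitary and $U^*\sgn(H_0')U=\sgn H_0$. Then $M$ is a bounded sequence of invertible operators, and $M^*H_0'M\equiv H_0$. By \eqref{QQ}, $M-1-W/2=O(s(1-s))$ on every block, so $M-1\in\mathfrak Z$. By Step 1, up to negligible terms,
$$M^*H'M-H=(A-a)(M^*H_1'M-H_1)\in(A-a)\mathfrak Z .$$
Thus $M^*H'M-H$ is negligible. By Step 2, the positive and the nonnegative spectral subspaces of $H$ and $H'$ have the same dimensions up to $O(1)$. For the first operator this is \eqref{M1} with $r=1$. For the other two, Lemma \ref{sturm} gives $\nu_{11}(t=\tau)=O(1)$ and then \eqref{M2} with $r=1$.

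\emph{Step 4: conclusion.} Modulo small sequences, $A=A'$ commutes with $P,Q,Q'$, and $(A-a)Q=(A-a)Q'$. Multiplying the inequalities of Lemma \ref{basic}(iii) on both sides by $A-a$ and compressing to $\cH_{01}$ and $\cH_{10}$, we get
$$(A'-a)^3P^\perp Q'\ge0,\qquad(a-A')^3P(1-Q')\ge0$$
in the quotient algebra. So $(a-A')_+P^\perp Q'$ and $(A'-a)_+P(1-Q')$ are small. As $|\tau-a|\ge\delta$, this gives \eqref{M3} with $r=1$.

Hence \eqref{M4} holds with $r=1$. If $\lambda$ lies between $a$ and $b$, it reads $N(\lambda)=V(\lambda)+O(1)$. Otherwise we insert Lemma \ref{dlem} and use $\frac\gamma{1-\gamma}=\frac{\lambda(1-\lambda)}{(\lambda-a)(\lambda-b)}$.
\end{proof}

\section{Proof of Theorem \ref{thresh}}
Put $\ell=\log RT$. We again work along a sequence on which $a$ converges. If the limit is neither $\lambda$ nor $1-\lambda$, then the integral in Theorem \ref{thresh} is $O(\ell)$, and Theorem \ref{main} applies. So we may assume that $R\asymp T\asymp e^{\ell/2}$ and, by symmetry, that $a\ge b$. We may also assume that $a-\lambda$ and $b-\lambda$ have constant signs, and that $\ell^{-1}\log|a-\lambda|$ and $\ell^{-1}\log|b-\lambda|$ converge in $[-\infty,0]$.

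For $\Sigma\subset[-\infty,\infty]$, let $E\Sigma$ and $\mathbf E\Sigma$ be the spectral projections of $S$ and $\bS$ belonging to $\{s:\ell^{-1}\log\frac s{1-s}\in\Sigma\}$. Let $\cM$ be the range of $E[-4,4]$, and put $\eta=e^{-2\ell}$. On $\cM^\perp$ we have $\|Z\|\le\eta$, so the method of Section \ref{secweyl} applies there. We will fill almost all of $\cM$ with explicit functions. The first lemma is a displacement rank argument, as in \cite{BT,KRD}.

\begin{lemma}\label{cut}
For fixed $\epsilon>0$, the operator $(1-E[-4,4])\,A\,E[-4+\epsilon,4-\epsilon]$ has norm at most $\eta$ after a change of bounded rank. Moreover, $\dim\cM\le(16/\pi^2+o(1))\ell^2$.
\end{lemma}
\begin{proof}
Fix $\sigma_1<\sigma_2$ and let $W=E[\sigma_2,\infty]\,A\,E[-\infty,\sigma_1]$. Since $SW\equiv WS$, we have for each fixed $k$
$$W\equiv\Big(\frac{1-S}S\Big)^kW\Big(\frac S{1-S}\Big)^k,$$
and the right side has norm at most $e^{-k(\sigma_2-\sigma_1)\ell}$. The same holds with the two projections interchanged, which proves the first claim. The argument also applies to $\Gamma_0$, with $\mathbf E$ on the left. Together with \eqref{emb}, it shows that $\mathbf E[-4-\epsilon,4+\epsilon]\Gamma_0$ is injective on a subspace of bounded codimension in $\cM$. By \eqref{KRD}, its rank is at most $(4+\epsilon+o(1))\,4\ell^2/\pi^2$.
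\end{proof}

As in \cite{LW}, we use logarithmic coordinates at the corners of $I\times J$. Let $(\beta,\sigma)$ range over a compact subset of
$$\Omega=\{(\beta,\sigma):|\beta|<\tfrac12,\ 0<|\sigma|<4\}.$$
Put $g(t)=\exp\big(-i\sigma\ell t/2\pi-(t-\beta\ell)^2\big)$ and, for fixed $j\in\mathbb Z$,
$$\phi_j^\pm(y)=\one_{\pm y>0}\,|y|^{-1/2}g(\log|y|-i\pi j),\qquad\Phi_j^\pm(x)=e^{2\pi iTx}\phi_j^\pm(x-R).$$
These are Schwartz functions, and $\|\phi_j^\pm\|_2\asymp e^{-j\sigma\ell/2}$. We call a quantity \emph{tiny} if it is $O(e^{-k\ell})$ for every $k$.

\begin{lemma}\label{pack}
For fixed $\epsilon>0$, each of the following holds up to a tiny error in $\cH$. Statements (ii) and (iii) also hold in $L^2$ for the bold operators.
\begin{enumerate}
\item[(i)] $\Phi_j^\pm$ is supported where $\big|\log|x-R|-\beta\ell\big|<\epsilon\ell$. Its Fourier transform is supported where $\big|\log|\xi-T|+\beta\ell\big|<\epsilon\ell$.
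\item[(ii)] $P\Phi_j^-=\Phi_j^-$, $P\Phi_j^+=0$, and
$$Q(\Phi_{j+1}^-+\Phi_{j-1}^-)=\Phi_{j+1}^--i\Phi_j^+,\qquad Q(\Phi_{j+1}^++\Phi_{j-1}^+)=\Phi_{j-1}^++i\Phi_j^- .$$
\item[(iii)] $\Phi_j^\pm$ lies in the range of $E[\sigma-\epsilon,\sigma+\epsilon]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim in (i) follows from the Gaussian decay of $g$. Let $\phi=\phi_j^\pm$. The bounds $\|\phi^{(k)}\|_2\lesssim_k(\ell e^{-\beta\ell})^k\|\phi\|_2$ dispose of the high frequencies. Each moment $\int y^k\phi\,dy$ is a Gaussian integral of size $\exp(O(\ell)-\sigma^2\ell^2/16\pi^2)$, hence tiny, while $\int|y|^k|\phi|\,dy\lesssim_ke^{(k+1/2)\beta\ell}\|\phi\|_2$. So Taylor's formula at $0$ shows that $\hat\phi$ and $\hat\phi'$ are tiny for $|\xi|\le e^{-(\beta+\epsilon/2)\ell}$. This proves (i).

The functions $\phi_j^++i\phi_{j+1}^-$ and $\phi_j^+-i\phi_{j-1}^-$ are the boundary values of $z^{-1/2}g(\log z-i\pi j)$ from the lower and the upper half-plane. Their spectra therefore lie in $(-\infty,0]$ and $[0,\infty)$. Since $|\beta|<\frac12$, part (i) shows that, up to tiny errors, $Q$ fixes $\Phi_j^++i\Phi_{j+1}^-$ and annihilates $\Phi_j^+-i\Phi_{j-1}^-$, and that $P$ acts as stated. This gives (ii).

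By (ii), $S\Phi_{j+1}^\pm=(1-S)\Phi_{j-1}^\pm$ up to a tiny error. Hence, up to a tiny error,
$$E[-\infty,\sigma-\epsilon]\Phi_j^\pm=\Big(\frac S{1-S}\Big)^kE[-\infty,\sigma-\epsilon]\Phi_{j+2k}^\pm=O(e^{-k\epsilon\ell})\|\Phi_j^\pm\|$$
for every $k$. The range $[\sigma+\epsilon,\infty]$ is treated in the same way with $\Phi^\pm_{j-2k}$.
\end{proof}

Put $h=e^{(|\beta|-1/2)\ell}$, $\delta_1=a-\lambda-h$ and $\delta_2=b-\lambda-h$. Define
\begin{gather*}
G_0=\frac{4\ell^2}{\pi^2},\qquad G(z)=G_0\,\big|\{\beta\in(-\tfrac12,\tfrac12):h<z\}\big|,\\
\Xi=\frac{\ell^2}{\pi^2}\iint_{\Omega\cap\{|\delta_1\delta_2|<e^{-\sigma\ell}<1\}}(1-\one_{\delta_1>0}-\one_{\delta_2>0})\,d\beta\,d\sigma .
\end{gather*}
We integrate in $\sigma$ and use $\ell\,d|\beta|=dh/h$. The cutoff $\sigma<4$ matters only when $h$ is within $e^{-2\ell}$ of $a-\lambda$ or $b-\lambda$, so
\begin{equation}\label{Xi}
\Xi=2\int_{e^{-\ell/2}}^{(1-\lambda)/2}\Theta(\lambda+h)\frac{dh}h+O(\ell).
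\end{equation}

\begin{lemma}\label{mid}
Let $\tau\in\{\lambda,1-\lambda,a\}$, and let a vertical bar denote compression. Up to $o(\ell^2)$,
\begin{align*}
n_+(T_{I,J}-\lambda\mid\cM)&=G_0+G(a-\lambda)+G(b-\lambda)+\Xi,\\
n_+(A-\tau\mid P\cM)&=\tfrac12G_0+\tfrac32G(a-\tau)-\tfrac12G(\tau-a),\\
n_+(\tau-A\mid Q\cM)&=\tfrac12G_0+\tfrac32G(\tau-a)-\tfrac12G(a-\tau).
\end{align*}
This remains true if $\lambda$ and $\tau$ on the left are shifted by $O(\eta)$. Moreover, $A$ commutes with $E[-4,4]$ up to an operator of rank $o(\ell^2)$ and one of norm $O(\eta)$.
\end{lemma}
\begin{proof}
Call $\lim\ell^{-1}\log|z|$ the exponent of a sequence $z$. Outside finitely many lines in $\Omega$, we have $\beta\ne0$, the exponent of $h$ differs from those of $a-\lambda$ and $b-\lambda$, and the exponent of $\delta_1\delta_2$ differs from $-\sigma$. Fix $\epsilon>0$ and a compact set avoiding these lines, and choose in it finitely many disjoint closed squares $q$ of total area at least $8-\epsilon$. We take their diameter $\varrho$ much smaller than $|\beta|$, $|\sigma|$ and these differences of exponents on the compact set. Write $z\sim z'$ if $z/z'=e^{O(\varrho\ell)}$.

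\emph{The test spaces.} By \cite{SW}, the functions $e^{-in\alpha t-(t-m)^2}$, $m,n\in\mathbb Z$, form a Riesz sequence in $L^2$ if $\alpha>2\pi$. Accordingly, take the points $(\beta,\sigma)\in q$ with $\beta\ell\in\mathbb Z$ and $(1-\epsilon)\sigma\ell\in4\pi^2\mathbb Z$. Let $\cW_q^-$ and $\cW_q^+$ be spanned by the corresponding functions
$$\Phi_2^-+2\Phi_0^-+\Phi_{-2}^-\qquad\text{and}\qquad\Phi_1^++\Phi_{-1}^+,$$
respectively, together with their images at the other three corners under $x\mapsto-x$ and complex conjugation. In each sum one term dominates by a factor $\asymp e^{|\sigma|\ell}$, and it comes from a fixed modulation of $g$. Functions at different corners have tiny inner products. So the normalized spanning functions form Riesz sequences with bounds independent of $\ell$, and
$$n_q:=\dim\cW_q^\pm=(1-\epsilon+o(1))\,|q|\,\ell^2/\pi^2 .$$
In particular, tiny errors remain tiny for unit vectors of $\cW_q=\cW_q^-\oplus\cW_q^+$, and $\|f\|\asymp R\|f\|_2$ on $\cW_q$. By Lemma \ref{pack}(ii), $\bP^\perp\bQ$ maps the spanning functions of $\cW_q^-$ to $-i$ times those of $\cW_q^+$, up to tiny errors.

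By the same lemma, the forms of $1$, $A$ and $T_{I,J}$ between spanning functions reduce, up to tiny errors, to Gaussian integrals in $\log|y|$. For different squares the centres or the frequencies differ by $\gtrsim\ell$, so these integrals are tiny. By Lemma \ref{pack}(iii), $\bigoplus_q\cW_q$ lies, up to a tiny error, in the range of $E[-4+\epsilon',4-\epsilon']$ for some $\epsilon'>0$. By Lemma \ref{cut}, it fills $\cM$ up to $O(\epsilon\ell^2)$ dimensions, and $\bigoplus_q\cW_q^-$ fills $P\cM$ in the same way. As $\epsilon$ is arbitrary, the last assertion of the lemma follows from Lemma \ref{cut}.

It remains to find, in $\cW_q$ and $\cW_q^-$, positive and negative subspaces of complementary dimensions. The forms will be definite there with a margin $e^{-O(\ell)}$, so tiny errors play no role. Neither do shifts by $O(\eta)$, since $h\ge e^{-\ell/2}$.

\emph{The form of $A-\tau$.} Let $q$ have centre $(\beta,\sigma)$, and let $f\in\cW_q^-$. By Lemma \ref{pack}(iii), $\|\bQ^\perp f\|_2^2\sim e^{\sigma\ell}\|\bQ f\|_2^2$. Hence, by Lemma \ref{pack}(i),
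$$\int(x^2-R^2)|f|^2\sim-Re^{\beta\ell}\|f\|_2^2,\qquad\int(\xi^2-T^2)|\hat f|^2\sim\sgn(\sigma)Re^{-\beta\ell}\|f\|_2^2 .$$
By \eqref{Aa}, $\ip{(A-a)f}f\sim\pm h\|f\|^2$, with the plus sign exactly when $\beta<0$ and $\sigma<0$. So $A-\tau$ is definite on $\cW_q^-$, with the sign of $a\pm h-\tau$. Summing over $q$ and letting $\epsilon\to0$ gives the second formula. We have not used $a\ge b$, so the third follows by symmetry.

\emph{The form of $T_{I,J}-\lambda$.} We have
\begin{align*}
\ip{(T_{I,J}-\lambda)f}f={}&(2+R^2+T^2)\ip{(a\bP+b\bQ-\lambda)f}f_2\\
&-\int|\one_I-\lambda||x^2-R^2||f|^2-\int|\one_J-\lambda||\xi^2-T^2||\hat f|^2 .
\end{align*}
After division by $2+R^2+T^2$, the form on $\cW_q$ thus lies between two $L^2$ forms $a\bP+b\bQ-\lambda-h'$ with $h'\sim h$. Replacing $h$ by $h'$ changes $\delta_1,\delta_2$ only up to $\sim$, and we keep the notation. By Lemma \ref{pack}(iii), only the blocks of $(\bP,\bQ)$ on which $\mu=1-s$ satisfies $\mu/(1-\mu)\sim e^{-\sigma\ell}$ matter. On them the matrix of the form is
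$$\begin{pmatrix}\delta_1+b\mu&b\sqrt{\mu'}\\ b\sqrt{\mu'}&\delta_2-b\mu\end{pmatrix},\qquad\mu'=\mu(1-\mu),$$
with determinant $\delta_1\delta_2-ab\mu$. Recall that $\delta_1\ge\delta_2$. There are three cases.
\begin{itemize}
\item If $\sigma<0$ or $\delta_1>0>\delta_2$, the diagonal entries show that the form is positive on $\cW_q^-$ and negative on $\cW_q^+$.
\item If $\sigma>0$ and $\delta_1\delta_2>e^{-\sigma\ell}$, the form is definite on $\cW_q$, with the sign of $\delta_1$.
\item Let $\sigma>0$ and $0<\delta_1\delta_2<e^{-\sigma\ell}$. Then the smaller of $|\delta_1|,|\delta_2|$ is at most $e^{-\sigma\ell/2}$. On the vectors $f+z\bP^\perp\bQ f$, with $f\in\cW_q^-$ and $z$ real and fixed, the form is $\|f\|_2^2$ times an average of
$$\delta_1+b\mu+2zb\mu'+z^2\mu'(\delta_2-b\mu).$$
Suprema below are over the relevant $\mu$ and $h'$. If $\delta_1<0$, the form is negative on $\cW_q^+$, and for $z=b/\sup(|\delta_2|+b\mu)$ the expression is at least $\delta_1+zb\mu'>0$. If $\delta_2>0$, the form is positive on $\cW_q^-$, and for $z=-b/\sup\delta_2$ the expression is at most $\delta_1+b\mu-|z|b\mu'<0$.
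\end{itemize}
So the form is nondegenerate on $\cW_q$. Its positive index is $n_q$ if $|\delta_1\delta_2|<e^{-\sigma\ell}$, and $(\one_{\delta_1>0}+\one_{\delta_2>0})n_q$ otherwise. Summing over $q$ and letting $\epsilon\to0$ gives the first formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thresh}]
The space $\cM$ reduces $P$ and $Q$. By Lemma \ref{mid}, it reduces $A$ up to rank $o(\ell^2)$ and norm $O(\eta)$. Take $\gamma=\frac12$, and define $A'$, $d$ and $\nu_{ij}$ as in Section 2, but for the compressions to $\cM^\perp$. On $\cM^\perp$ we have $\|Q-Q'\|\lesssim\eta$. By \eqref{hold}, $u$ and $v$ vary by $O(1)$ within distance $O(\eta)$ of $\lambda$, $1-\lambda$ and $a$.

We can therefore repeat the proof of Theorem \ref{weyl} on $\cM^\perp$ with $r=o(\ell^2)$, adding the contributions of $\cM$ from Lemma \ref{mid}. This gives \eqref{M1}--\eqref{M3} for $\tau\in\{\lambda,1-\lambda,a\}$, with $N(\lambda)$, $d$, $\nu_{10}(t>\tau)$ and $\nu_{01}(t<\tau)$ replaced by
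$$N(\lambda)-\Xi,\qquad d+G_0,\qquad\nu_{10}(t>\tau)+G(a-\tau),\qquad\nu_{01}(t<\tau)+G(\tau-a).$$
As at the beginning of Section \ref{secweyl}, it follows that $N(\lambda)-\Xi=V(\lambda)+o(\ell^2)$. By \eqref{Xi}, this is the assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Az} A. Azimifard. Uniform sine-kernel determinant asymptotics, tail-side quantiles, and prolate eigenvalue bounds. arXiv:2608.15808, 2026.
\bibitem{BT} B. Beckermann and A. Townsend. On the singular values of matrices with displacement structure. \emph{SIAM J. Matrix Anal. Appl.}, 38:1227--1248, 2017.
\bibitem{HRS} R. Hagen, S. Roch, and B. Silbermann. \emph{$C^*$-Algebras and Numerical Analysis}. Marcel Dekker, 2001.
\bibitem{Ha} P. R. Halmos. Two subspaces. \emph{Trans. Amer. Math. Soc.}, 144:381--389, 1969.
\bibitem{KRD} S. Karnik, J. Romberg, and M. A. Davenport. Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences. \emph{Appl. Comput. Harmon. Anal.}, 55:97--128, 2021.
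\bibitem{KL} A. Kulikov and M. Dam Larsen. Sharp estimates for eigenvalues of localization operators with applications to area laws. arXiv:2603.23832, 2026.
\bibitem{KNS} A. Kulikov, F. Nazarov, and M. Sodin. Fourier uniqueness and non-uniqueness pairs. \emph{J. Math. Phys. Anal. Geom.}, 21:84--130, 2025.
\bibitem{LW} H. J. Landau and H. Widom. Eigenvalue distribution of time and frequency limiting. \emph{J. Math. Anal. Appl.}, 77:469--481, 1980.
\bibitem{Ol} F. W. J. Olver. \emph{Asymptotics and Special Functions}. Academic Press, 1974.
\bibitem{SW} K. Seip and R. Wallst\'en. Density theorems for sampling and interpolation in the Bargmann--Fock space II. \emph{J. Reine Angew. Math.}, 429:107--113, 1992.
\bibitem{Sl} D. Slepian. Some asymptotic expansions for prolate spheroidal wave functions. \emph{J. Math. and Phys.}, 44:99--140, 1965.
\bibitem{SP} D. Slepian and H. O. Pollak. Prolate spheroidal wave functions, Fourier analysis and uncertainty I. \emph{Bell System Tech. J.}, 40:43--63, 1961.
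\bibitem{So} A. V. Sobolev. Pseudo-differential operators with discontinuous symbols: Widom's conjecture. \emph{Mem. Amer. Math. Soc.}, 222(1043), 2013.
\bibitem{Z} D. Zelent. Time-frequency localization in the Fourier Symmetric Sobolev space. arXiv:2505.04286, 2025.
\end{thebibliography}

\end{document}
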